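\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\newtheorem*{lemC}{Lemma C}

\begin{document}
\title{The minimum number of cycles in 3-connected cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldred and Thomassen proved in 1997 that the minimum number of cycles in
a 3-connected cubic graph on $n$ vertices lies between $2^{n^{0.17}}$ and
$2^{n^{0.95}}$, and Aldred conjectured that it becomes exponential for
Hamiltonian graphs. We disprove this conjecture with planar graphs that
have $2^{O(n/\log n)}$ cycles. We also show that the general minimum is
$2^{n^{\sigma+o(1)}}$, where $\sigma$ is the shortness exponent of
3-connected cubic graphs. This raises the lower bound to
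$2^{\Omega(n^{0.8})}$. The same argument shows that 3-connected claw-free
graphs have shortness exponent exactly $\sigma$.
\end{abstract}

\section{Introduction}

How few cycles can a cubic graph have? Barefoot, Clark and
Entringer~\cite{BCE} showed in 1986 that the answer is quadratic in the
number of vertices for 2-connected graphs. They conjectured that the
minimum $f(n)$ over 3-connected cubic graphs with $n$ vertices is
superpolynomial. Aldred and Thomassen~\cite{AT} confirmed this by proving
that
$$2^{n^{0.17}}<f(n)<2^{n^{0.95}}$$
for large $n$. To our knowledge, their lower bound has not been improved.

The upper bound comes from graphs in which all cycles are short. Aldred
conjectured (see~\cite{AlB}) that \emph{Hamiltonian} 3-connected cubic
graphs have exponentially many cycles. AlBdaiwi~\cite{AlB} made the
sharper conjecture that the minimum in this class is attained by a
particular family, in which the number of cycles grows exponentially.
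Both conjectures are false, even for planar graphs.

\begin{theorem}\label{th:ham}
There is a constant $\gamma$ such that, for every sufficiently large even
$n$, some Hamiltonian $3$-connected planar cubic graph with $n$ vertices
has at most $2^{\gamma n/\log n}$ cycles.
\end{theorem}

A graph can thus have few cycles although some of them are long. Our
second result is that, nevertheless, the exponent in $f(n)$ is determined
by cycle lengths alone. Let $c(n)$ be the minimum circumference of a
3-connected cubic graph with $n$ vertices, and let
$$\sigma=\liminf_{n\to\infty}\frac{\log c(n)}{\log n}$$
be the \emph{shortness exponent}~\cite{GW} of these graphs. Bondy and
Simonovits~\cite{BS} showed that $\sigma\le\log_9 8\approx0.946$. The
lower bounds $0.694$, $0.753$ and $0.8$ were obtained in turn by
Jackson~\cite{J}, by Bilinski, Jackson, Ma and Yu~\cite{BJMY}, and by
Liu, Yu and Zhang~\cite{LYZ}. The value of $\sigma$ is not known.

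\begin{theorem}\label{th:main}
There is a constant $\alpha>0$ such that, for even $n\ge4$,
$$2^{\alpha n^{\sigma}}\le f(n)\le 2^{n^{\sigma+o(1)}}.$$
In particular, every $3$-connected cubic graph with $n$ vertices has at
least $2^{\alpha n^{0.8}}$ cycles.
\end{theorem}

The proof also gives cycles of length $\Omega(n^{\sigma})$, and hence
$\Omega(n^{0.8})$, in 3-connected claw-free graphs
(Theorem~\ref{th:claw}). The best earlier bound that we know of for these
graphs is $\Omega(n^{0.753})$~\cite{BJMY}.

\section{Notation}

Graphs are simple unless they are called multigraphs, and logarithms are
binary. A cycle is a connected 2-regular subgraph. We write $t(G)$ for
the number of cycles of $G$ and $c(G)$ for the length of a longest one.
Recall that a cubic multigraph with at least four vertices is
3-edge-connected if and only if it is simple and 3-connected.

The edges between two non-empty sets that partition $V(G)$ form a
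\emph{cut}, and the two sets are its \emph{sides}. A \emph{$3$-cut} is a
cut with three edges. It is \emph{non-trivial} if each side has at least
two vertices. A cycle contains zero or two edges of any 3-cut. Two cuts
\emph{cross} if each side of one meets each side of the other.

\begin{observation}\label{obs:cuts}
In a $3$-connected cubic graph, every non-trivial $3$-cut is a matching,
and no two $3$-cuts cross.
\end{observation}

\begin{proof}
If two edges of a non-trivial 3-cut had a common end, moving it to the
other side would give a smaller cut. Let $d(X)$ be the number of edges
leaving $X$; it has the parity of $|X|$. If $X$ and $Y$ are sides of
crossing 3-cuts, then $d(X\cap Y)+d(X\cup Y)\le6$ gives $d(X\cap Y)=3$.
Likewise $d(X\setminus Y)=3$. Hence $|X|$ is even, contrary to $d(X)=3$.
\end{proof}

To \emph{glue} two cubic graphs at vertices $u$ and $v$, we delete $u$
and $v$ and join the three neighbors of $u$ to those of $v$ by a
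matching. Each new edge corresponds to an edge at $u$ and to an edge at
$v$, and we say that these two edges are \emph{paired}. For every choice
of the pairing, gluing preserves 3-connectivity and planarity.
Conversely, contracting a side of a non-trivial 3-cut preserves
3-connectivity.

An edge of a 3-connected cubic graph $G$ is \emph{removable} if it lies
in no non-trivial 3-cut. We denote by $G\ominus e$ the result of deleting
the edge $e$ and suppressing its two ends. The next lemma is known
(see~\cite{FT}); we include the short proof.

\begin{lemma}\label{lm:removable}
Let $G$ be a $3$-connected cubic graph with $n$ vertices.
\begin{itemize}
\item[(i)] If $n\ge6$ and $e$ is removable, then $G\ominus e$ is a
$3$-connected cubic graph.
\item[(ii)] More than $n/2$ edges of $G$ are removable.
\item[(iii)] Subdividing two distinct edges of $G$ and joining the two
new vertices gives a $3$-connected cubic graph.
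\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $G\ominus e$ has a cut with at most two edges. Put each
end of $e$ on a side containing one of its other two neighbors. This adds
no edge to the cut, except possibly $e$. As $G$ is 3-edge-connected, we
obtain a 3-cut containing $e$. Each side contains an end of $e$ and
another vertex, so $e$ is not removable.

(ii) It suffices to show that the non-removable edges form a forest.
Suppose that they contain a cycle $C$, and let $X$ be a smallest side of
a non-trivial 3-cut containing an edge of $C$. This cut is a matching, so
some edge of $C$ has both ends in $X$. That edge lies in a non-trivial
3-cut, both sides of which meet $X$. The two cuts do not cross, so one of
these sides is a proper subset of $X$, a contradiction.

(iii) A cut with at most two edges cannot separate two old vertices. One
of its sides would therefore consist of one or both new vertices, but at
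least three edges leave such a set.
\end{proof}

We need two results from the literature. The graph in the first one is
the Tutte fragment with its three outgoing edges joined to a new vertex.

\begin{theorem}[\cite{T}]\label{th:tutte}
There is a Hamiltonian $3$-connected planar cubic graph with $16$
vertices in which some edge belongs to every Hamiltonian cycle.
\end{theorem}

\begin{theorem}[\cite{BS,LYZ}]\label{th:sigma}
We have $0.8\le\sigma\le\log_9 8<19/20$.
\end{theorem}

Our approach comes from the work of Esperet, Kardo\v s and
Kr\'al'~\cite{EKK} on perfect matchings in cubic graphs. They split a
graph along small cuts and apply induction. The parts on which this fails
are rigid structures, such as ladders and iterated gluings of $K_4$, and
these are counted directly. In particular, they exploit the fact that a
ladder has very few matchings under some boundary conditions and
exponentially many under another.

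Ladders behave in the same way for cycles. Two paths crossing a ladder
lengthwise must follow its sides, whereas a single path has a choice at
every rung. For Theorem~\ref{th:ham} we build graphs in which a cycle can
cross a ladder just once only by missing a large part of the graph. For
Theorem~\ref{th:main} we show that long ladders are the only obstacle to
a simple counting argument, and we replace each of them by a weight on
one edge.

\section{Hamiltonian graphs}

We start with a standard consequence of Theorem~\ref{th:tutte}.

\begin{lemma}\label{lm:base}
There is a Hamiltonian $3$-connected planar cubic graph $B$ with $32$
vertices and an edge $zz'$ that belongs to no Hamiltonian cycle.
\end{lemma}

\begin{proof}
Let $F$ and $e$ be the graph and the edge of Theorem~\ref{th:tutte}. Let
$v$ be an end of $e$, and let $e'$ be the other edge at $v$ in some
Hamiltonian cycle of $F$. Take $K_4$ with vertices $z,z',x_1,x_2$. For
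$i=1,2$, glue a copy of $F$ to it at $x_i$ and $v$, pairing $zx_i$ with
$e$ and $z'x_i$ with $e'$. The cycle $zx_1z'x_2$ extends to a Hamiltonian
cycle of the resulting graph $B$.

Any Hamiltonian cycle of $B$ induces one in each copy of $F$. It
therefore uses the edges corresponding to $zx_1$ and $zx_2$, and so it
avoids $zz'$.
\end{proof}

For $\ell\ge0$, define $B(\ell)$ as follows. Subdivide the two edges at
$z$ other than $zz'$ with vertices $a_1,\ldots,a_\ell$ and
$b_1,\ldots,b_\ell$, numbered away from $z$, and add the \emph{rungs}
$a_jb_j$. The vertex $z$ and the new vertices induce the \emph{ladder} of
$B(\ell)$. This graph arises from $B$ by replacing a vertex with a
triangle $\ell$ times, so it is Hamiltonian, 3-connected and planar.

Given a Hamiltonian 3-connected planar cubic graph $G$, let $B(\ell,G)$
be obtained from $B(\ell)$ by gluing a copy of $G$ at each of the $31$
vertices of $B$ other than $z$. We fix Hamiltonian cycles of $B(\ell)$
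and $G$, and in each gluing we pair the two edges that they avoid. Then
$B(\ell,G)$ is again Hamiltonian, 3-connected and planar.

The point of the next lemma is that its bound involves the maximum of
$t(G)$ and $2^\ell$, with no separate factor $2^\ell$.

\begin{lemma}\label{lm:step}
If $M\ge\max\{t(G),2^\ell\}$, then
$t(B(\ell,G))\le2^{18}(\ell+1)M^{31}$.
\end{lemma}

\begin{proof}
The ladder and the $31$ copies of $G$ minus a vertex partition the
vertices of $B(\ell,G)$. Three edges leave each part, and contracting the
parts gives $B$. At most $31M+\binom{\ell+1}{2}\le32(\ell+1)M$ cycles lie
within a single part.

Every other cycle projects to a cycle $D$ of $B$, and consists of one
path in each part visited by $D$, together with the edges of $D$. For a
given $D$, there are at most $t(G)\le M$ choices for the path in each
copy of $G$.

If $D$ avoids $zz'$, then there are at most $\ell+1$ choices in the
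ladder. Indeed, a path entering along one side and leaving along the
other turns around at a rung or at $z$. Hence at most $(\ell+1)M^{31}$
cycles project to $D$.

If $D$ contains $zz'$, then the path in the ladder is determined by its
set of rungs, because the other edges of the ladder form a tree. This
leaves at most $2^\ell\le M$ choices. By Lemma~\ref{lm:base}, $D$ misses
one of the $31$ vertices other than $z$. Hence at most $M\cdot M^{30}$
cycles project to $D$.

The cycle space of $B$ has dimension $17$, so there are fewer than
$2^{17}$ choices for $D$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ham}]
Let $\ell_1,\ldots,\ell_d$ be integers with $0\le\ell_i\le31^i$. Set
$G_0=K_4$ and $G_i=B(\ell_i,G_{i-1})$. We claim that
\begin{equation}\label{eq:count}
\log t(G_i)\le2\cdot31^{i+1}-(i+1).
\end{equation}
This holds for $i=0$, since $t(K_4)=7$. For $i\ge1$, induction and the
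inequality $2\cdot31^i-i\ge\ell_i$ allow us to apply Lemma~\ref{lm:step}
with $\log M=2\cdot31^i-i$. As $\ell_i+1\le2^{5i}$, we obtain
$$\log t(G_i)\le18+5i+2\cdot31^{i+1}-31i\le2\cdot31^{i+1}-(i+1).$$

The order $n_i$ of $G_i$ satisfies $n_i-1=31(n_{i-1}-1)+2\ell_i$, so
$$n_d=1+3\cdot31^d+2\sum_{i=1}^d\ell_i\,31^{d-i}.$$
The sum takes every integer value from $0$ to $d\cdot31^d$: choose
$\ell_i\in\{0,31^i\}$ for $i<d$, and adjust $\ell_d$.

Given a large even $n$, let $d$ be the least integer with
$n\le2d\cdot31^d$. Then $d\ge(\log n)/6$ and
$n>2(d-1)31^{d-1}>3\cdot31^d$. We can therefore choose the $\ell_i$ so
that $n_d=n$, and~(\ref{eq:count}) gives
$$\log t(G_d)\le2\cdot31^{d+1}<\frac{31^2\,n}{d-1}
=O\Big(\frac{n}{\log n}\Big).\qedhere$$
\end{proof}

\section{Structure of the proof of Theorem~\ref{th:main}}

We pass from long cycles to many cycles in three steps. A
\emph{weighting} of a graph $G$ is a function $w$ from $E(G)$ to the
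non-negative integers. We write $w(G)$ for the total weight and
$\mu(G,w)$ for the largest weight of a cycle.

\begin{lemA}
For any set $U$ of vertices of a $3$-connected cubic graph, some cycle
contains at least $|U|^\sigma$ vertices of $U$. Moreover,
$c(n)=n^{\sigma+o(1)}$.
\end{lemA}

\begin{lemB}
There is a constant $\beta\in(0,1)$ such that
$\mu(G,w)\ge\beta\,w(G)^\sigma$ for every $3$-connected cubic graph $G$
and every weighting $w$ of $G$.
\end{lemB}

\begin{lemC}
Every $3$-connected cubic graph $G$ with $n$ vertices satisfies
$\log t(G)\ge\beta n^\sigma/88$.
\end{lemC}

Each lemma is derived from the previous one, in
Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}. The main step is
Lemma~B, since a cycle can visit both ends of many edges without using
any of these edges. It relies on the decomposition along 3-cuts studied
in Section~\ref{sec:cut}.

\section{Proof of Lemma A}\label{sec:A}

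We use repeated substitution, as in the construction of Bondy and
Simonovits~\cite{BS}.

\begin{proof}[Proof of Lemma A]
Let $G$ be the graph, let $m=|U|$, and let $k$ be the largest number of
vertices of $U$ on a cycle. We may assume that $m\ge2$. Set $G_0=G$, and
obtain $G_i$ from $G$ by gluing a copy of $G_{i-1}$ at each vertex of
$U$. Then $|V(G_i)|-2\ge m(|V(G_{i-1})|-2)$. A cycle of $G_i$ either lies
in one copy of $G_{i-1}$, or projects to a cycle of $G$ and meets at most
$k$ copies, each in a path. Thus $c(G_i)\le k\,c(G_{i-1})+|V(G)|$. It
follows that
\begin{equation}\label{eq:power}
|V(G_i)|\ge m^i\qquad\mbox{and}\qquad c(G_i)\le(i+1)\,|V(G)|\,k^i.
\end{equation}
Letting $i$ grow, we get $\sigma\le\log k/\log m$, that is,
$k\ge m^\sigma$.

Taking $U=V(G)$ shows that $c(n)\ge n^\sigma$. For the upper bound, note
that $c(n)$ is non-decreasing by Lemma~\ref{lm:removable}, since
$c(G\ominus e)\le c(G)$. Given $\varepsilon>0$, fix a graph $G$ with $m$
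vertices and $c(G)\le m^{\sigma+\varepsilon}$. Apply~(\ref{eq:power})
with $U=V(G)$ and the least $i$ such that $m^i\ge n$. This gives
$c(n)\le(i+1)m(mn)^{\sigma+\varepsilon}\le n^{\sigma+2\varepsilon}$ for
large $n$.
\end{proof}

\section{Cutting 3-connected cubic graphs}\label{sec:cut}

Let $G$ be a 3-connected cubic graph. As its 3-cuts do not cross, they
have the usual tree representation. There is a tree $\mathcal T$ and a
partition of $V(G)$ into possibly empty sets indexed by the nodes of
$\mathcal T$, such that the edges of $\mathcal T$ correspond bijectively
to the non-trivial 3-cuts. The sides of a cut are given by the two
components of $\mathcal T$ minus the corresponding edge.

The \emph{piece} of a node $x$ is obtained from $G$ by contracting, for
each component of $\mathcal T-x$, the corresponding side to a
\emph{virtual} vertex. The other vertices of the piece are \emph{real}.
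Every piece is a 3-connected cubic graph, and $G$ is obtained by gluing
the pieces along $\mathcal T$. An edge of $G$ is removable precisely when
its ends are real vertices of the same piece.

Call a vertex of $G$ \emph{rich} if at least two of its edges are
removable. A cycle through a rich vertex uses a removable edge there. If
rich vertices are rare, then $G$ contains many long ladders, and we can
collect removable edges from those instead.

\begin{lemma}\label{lm:ladders}
Let $G$ be a $3$-connected cubic graph with $n$ vertices, and let $T$ be
a positive even integer. If $G$ has fewer than $n/(40T)$ rich vertices,
then there is a $3$-connected cubic graph $G'$ with a weighting $w'$ such
that
\begin{itemize}
\item[(i)] $w'(G')\ge n/(12T)$,
\item[(ii)] $w'(G')$ is less than the number of removable edges of $G$,
and
\item[(iii)] some cycle of $G$ contains at least $T\mu(G',w')$ removable
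edges.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g$ be the number of rich vertices. A real vertex that is not rich
has at least two virtual neighbors in its piece. So a piece with $d$
virtual vertices has at most $3d/2$ such vertices, and none if $d\le1$.
In particular, the piece of each leaf of $\mathcal T$ contains a rich
vertex, and $\mathcal T$ is not a single node because $g<n$.

Call a node \emph{plain} if it has degree two and its piece has no rich
vertex. Such a piece has at most five vertices, so it is $K_4$, with two
real vertices. The edge between them is the \emph{rung} of the node.
Rungs are removable.

The tree has at most $g$ leaves, and hence fewer than $g$ nodes of degree
at least three. Suppressing the plain nodes thus leaves a tree with fewer
than $2g$ nodes, whose degrees sum to less than $4g$. The pieces of these
nodes have at most $g+\frac32\cdot4g=7g$ real vertices in total.
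Consequently, there are at least $(n-7g)/2$ plain nodes, and they induce
fewer than $2g$ paths in $\mathcal T$.

From these paths choose as many disjoint subpaths with $3T$ nodes as
possible, and call them \emph{segments}. The number of segments is at
least
\begin{equation}\label{eq:segments}
\frac{n-7g}{6T}-2g\ge\frac{n-19Tg}{6T}\ge\frac{n}{12T}.
\end{equation}

Consider a segment $S$, and let $V_S$ be the set of real vertices of its
pieces. The two edges of $\mathcal T$ leaving $S$ correspond to two
3-cuts, the \emph{first} and \emph{last} cut of $S$. In each piece of
$S$, the edges other than the rung form three paths between the two
virtual vertices. These join up to three paths of $G$, the \emph{strands}
of $S$. Each strand starts with its own edge of the first cut and ends
with its own edge of the last cut; it may consist of a single edge. The
inner vertices of the strands partition $V_S$ and appear on each strand
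in the order of their pieces. Each of the $3T$ rungs joins two different
strands. Choose two strands joined by at least $T$ rungs, and call the
third one the \emph{return strand} of $S$.

Let $H$ be obtained from $G$ by deleting the rungs of all segments, and
let $G'$ be obtained from $H$ by suppressing the vertices of degree two.
Deleting a rung and suppressing its ends amounts to omitting its piece
and gluing the two neighboring pieces directly. Thus $G'$ is glued from
the remaining pieces, and it is a 3-connected cubic graph.

Each edge $e$ of $G'$ corresponds to a path of $H$, and each strand lies
in exactly one of these paths. Let $w'(e)$ be the number of segments
whose return strand lies in the path of $e$. Then $w'(G')$ is the number
of segments. Now (i) follows from~(\ref{eq:segments}), and (ii) holds
because every segment has $3T$ rungs of its own.

To prove (iii), take a cycle $C$ of $H$ that contains the return strands
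of $\mu(G',w')$ segments, and let $S$ be one of these segments. The
vertices of $V_S$ have degree two in $H$, and $C$ contains exactly two
edges of the first cut of $S$. So $C$ contains one further strand $P$ of
$S$, and no inner vertex of the remaining strand $Q$. Let
$p_1q_1,\ldots,p_Tq_T$ be rungs between $P$ and $Q$, in their order along
$S$, with $p_j$ on $P$. For $j=1,\ldots,T/2$, replace the subpath of $P$
from $p_{2j-1}$ to $p_{2j}$ by the two rungs at its ends and the subpath
of $Q$ from $q_{2j-1}$ to $q_{2j}$. The result is a cycle containing $T$
rungs of $S$.

This operation changes only edges with both ends in $V_S$. The sets $V_S$
are disjoint, so it can be carried out for all $\mu(G',w')$ segments.
\end{proof}

\section{Proof of Lemma B}\label{sec:B}

Replacing ladders by weights loses a constant fraction of the total
weight, but it concentrates what remains in large units. Since
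$\sigma<1$, the second effect outweighs the first.

\begin{proof}[Proof of Lemma B]
Set
$$K_1=4,\quad T_1=K_1^{20},\quad K_2=36T_1,\quad T_2=K_2^{20},\quad
\beta=\frac{1}{240\,T_1T_2}.$$
Suppose that the lemma fails. Choose a counterexample $(G,w)$ with
$W=w(G)$ minimum and, subject to this, with the number $n$ of vertices
minimum. Clearly $W\ge1$. Also $n\ge6$, since in $K_4$ one of the three
Hamiltonian cycles has weight at least $2W/3$.

Every removable edge $e$ has positive weight. Otherwise, give each edge
of $G\ominus e$ the weight of the corresponding path of $G$. The total
weight is still $W$, and we obtain a counterexample with fewer vertices.

Next, for $i\in\{1,2\}$, there is no 3-connected cubic graph $G'$ with a
weighting $w'$ such that
\begin{equation}\label{eq:scale}
\frac{W}{K_iT_i}\le w'(G')<W\qquad\mbox{and}\qquad
\mu(G,w)\ge T_i\,\mu(G',w').
\end{equation}
Indeed, Theorem~\ref{th:sigma} gives $T_i^{1-\sigma}\ge K_i\ge
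K_i^\sigma$, so the minimality of $W$ would imply that
$$\mu(G,w)\ge T_i\,\beta\Big(\frac{W}{K_iT_i}\Big)^\sigma
\ge\beta W^\sigma.$$

Suppose that the edges of weight at least $T_1$ have total weight at
least $W/2$. Let $w'(e)=\lfloor w(e)/T_1\rfloor$ for every edge $e$. As
$\lfloor x\rfloor\ge x/2$ for $x\ge1$, the pair $(G,w')$
satisfies~(\ref{eq:scale}) with $i=1$, which is impossible. Hence the
edges of weight less than $T_1$ have total weight more than $W/2$. There
are at most $3n/2$ of them, and therefore
\begin{equation}\label{eq:order}
n>\frac{W}{3T_1}.
\end{equation}

Let $g$ be the number of rich vertices. If $g<n/(40T_2)$, apply
Lemma~\ref{lm:ladders} with $T=T_2$. By~(i) and~(\ref{eq:order}), we have
$w'(G')\ge W/(36T_1T_2)=W/(K_2T_2)$. Since removable edges have weight at
least one, (ii) and~(iii) give the other two inequalities
of~(\ref{eq:scale}) with $i=2$. This is again impossible.

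Thus $g\ge n/(40T_2)>W/(120T_1T_2)$. By Lemma~A, some cycle contains at
least $g^\sigma$ rich vertices, and hence at least $g^\sigma/2$ removable
edges. Its weight is at least
$$\frac12\Big(\frac{W}{120\,T_1T_2}\Big)^\sigma\ge\beta W^\sigma,$$
contrary to the choice of $(G,w)$.
\end{proof}

\section{Proof of Lemma C}\label{sec:C}

We find many edges that can be deleted in any combination, and apply
Lemma~B to each of the resulting graphs. Alahmadi, Aldred and
Thomassen~\cite{AAT} used this kind of double counting for Hamiltonian
cycles in 5-connected triangulations.

\begin{lemma}\label{lm:free}
Every $3$-connected cubic graph $G$ with $n\ge6$ vertices has a matching
$R$ with more than $n/22$ edges such that, for every $S\subseteq R$, the
graph $G-S$ is a subdivision of a $3$-connected cubic graph.
\end{lemma}

\begin{proof}
We construct 3-connected cubic graphs $G_0=G$ and
$G_{j+1}=G_j\ominus e_{j+1}$. We maintain that $2j$ edges of $G_j$, called
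\emph{long}, correspond to paths of length two in $G$, and that all other
edges of $G_j$ are edges of $G$.

Suppose that $j\le n/22$. Then $G_j$ has $n-2j\ge6$ vertices, and by
Lemma~\ref{lm:removable}(ii) it has more than $n/2-j\ge10j$ removable
edges. At most $10j$ edges are long or share an end with a long edge. Let
$e_{j+1}$ be any other removable edge. By Lemma~\ref{lm:removable}(i),
$G_{j+1}$ has the required properties.

Let $r=\lfloor n/22\rfloor+1$ and $R=\{e_1,\ldots,e_r\}$. The $2r$ ends
of the edges of $R$ subdivide distinct edges of $G_r$. Up to suppressing
vertices of degree two, $G-S$ is obtained from $G_r$ by reinserting the
edges of $R\setminus S$ one at a time. Lemma~\ref{lm:removable}(iii)
applies to each insertion.
\end{proof}

\begin{proof}[Proof of Lemma C]
The statement is clear for $K_4$, so let $n\ge6$. Take $R$ from
Lemma~\ref{lm:free}, and set $r=|R|$ and $k=\beta(r/2)^\sigma$.

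At least $2^{r-1}$ sets $S\subseteq R$ satisfy $|S|\le r/2$. For each of
them, apply Lemma~B to the cubic graph of which $G-S$ is a subdivision,
with weight one on $R\setminus S$ and zero elsewhere. We obtain a cycle
of $G$ that avoids $S$ and contains at least $k$ edges of $R$. Such a
cycle avoids at most $2^{r-k}$ subsets of $R$. Hence
$t(G)\ge2^{k-1}$. Since also $t(G)\ge2$, we conclude that
$\log t(G)\ge k/2\ge\beta n^\sigma/88$.
\end{proof}

Lemma~C is the lower bound of Theorem~\ref{th:main}. For the upper bound,
a cubic graph $G$ with $n$ vertices has at most $3n\cdot2^{j-2}$ paths
with $j\ge2$ vertices, and so
\begin{equation}\label{eq:upper}
t(G)\le3n\cdot2^{c(G)}.
\end{equation}
Lemma~A now gives $f(n)\le3n\cdot2^{c(n)}=2^{n^{\sigma+o(1)}}$, and
Theorem~\ref{th:main} is proved.

\medskip

Lemma~B has a further consequence, through the reduction of claw-free
graphs to weighted 3-edge-connected graphs that was used in~\cite{BJMY}.

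\begin{theorem}\label{th:claw}
Every $3$-connected claw-free graph with $n$ vertices has a cycle of
length at least $\beta n^\sigma$. The shortness exponent of these graphs
is exactly $\sigma$.
\end{theorem}

\begin{proof}
Ryj\'a\v cek~\cite{R} proved that every claw-free graph is a spanning
subgraph of a line graph $L(H)$ with the same circumference, where $H$ is
a simple graph. We may thus assume that our graph is $L(H)$, with $H$
connected. We may also assume that $H$ is not a star, since otherwise
$L(H)$ is complete.

As $L(H)$ has minimum degree at least three, no two vertices of degree at
most two are adjacent in $H$. Delete the vertices of degree one in $H$
and suppress those of degree two in $H$. This gives a loopless multigraph
$H_0$ with at least two vertices. A cut of $H_0$ with at most two edges
would extend to a cut of $H$ of the same size with an edge inside each
side, and so would separate $L(H)$. Hence $H_0$ is 3-edge-connected.

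For each vertex $v$ of $H_0$, of degree $d$ say, take a 3-connected cubic
graph $J_v$ with at least $d$ edges and subdivide $d$ of them once.
Replace $v$ by this graph, attaching its $d$ edges to the $d$ subdividing
vertices. The resulting cubic graph $G$ is 3-edge-connected. Indeed, a
cut with at most two edges separates no two vertices of the same $J_v$.
Moving each subdividing vertex to the side of its $J_v$ does not enlarge
the cut, so all the graphs $J_v$ lie on one side. The other side then
consists of subdividing vertices, and at least three edges leave it.

Give each edge of $H_0$ weight one or two, according to the number of
edges of $H$ it represents. Give one edge of each subdivided $J_v$ weight
equal to the number of neighbors of $v$ of degree one in $H$, and give
all remaining edges weight zero. The total weight is $|E(H)|=n$. By
Lemma~B, $G$ has a cycle of weight $j\ge\beta n^\sigma$. It projects to a
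closed trail of $H$, possibly a single vertex, that contains an end of at
least $j$ edges. If $j\ge3$, then following the trail and inserting each
of the other edges at one of its ends gives a cycle of length at least
$j$ in $L(H)$, as in~\cite{HNW}. If $j\le2$, any cycle will do.

Conversely, replacing every vertex of a 3-connected cubic graph with a
triangle produces a 3-connected claw-free graph. This triples the order
and at most triples the circumference.
\end{proof}

Three questions remain open. Theorems~\ref{th:main} and~\ref{th:claw}
identify two exponents with $\sigma$, but do not determine its value. For
Hamiltonian graphs, we have only located the minimum number of cycles
between $2^{\alpha n^\sigma}$ and $2^{\gamma n/\log n}$. Finally, Aldred
and Thomassen~\cite{AT} suggested that cyclically 4-edge-connected cubic
graphs might have exponentially many cycles. Our construction depends on
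non-trivial 3-cuts and does not decide this. By~(\ref{eq:upper}), a
positive answer would imply Bondy's conjecture that these graphs have
cycles of linear length.

\begin{thebibliography}{99}

\bibitem{AAT} A.~Alahmadi, R.~E.~L.~Aldred, C.~Thomassen, Cycles in
5-connected triangulations, J. Combin. Theory Ser. B 140 (2020), 27--44.

\bibitem{AlB} B.~F.~AlBdaiwi, On the number of cycles in a graph,
arXiv:1603.01807 (2016).

\bibitem{AT} R.~E.~L.~Aldred, C.~Thomassen, On the number of cycles in
3-connected cubic graphs, J. Combin. Theory Ser. B 71 (1997), 79--84.

\bibitem{BCE} C.~A.~Barefoot, L.~Clark, R.~Entringer, Cubic graphs with
the minimum number of cycles, Congr. Numer. 53 (1986), 49--62.

\bibitem{BJMY} M.~Bilinski, B.~Jackson, J.~Ma, X.~Yu, Circumference of
3-connected claw-free graphs and large Eulerian subgraphs of
3-edge-connected graphs, J. Combin. Theory Ser. B 101 (2011), 214--236.

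\bibitem{BS} J.~A.~Bondy, M.~Simonovits, Longest cycles in 3-connected
3-regular graphs, Canad. J. Math. 32 (1980), 987--992.

\bibitem{EKK} L.~Esperet, F.~Kardo\v s, D.~Kr\'al', A superlinear bound
on the number of perfect matchings in cubic bridgeless graphs,
arXiv:1002.4739 (2010).

\bibitem{FT} J.-L.~Fouquet, H.~Thuillier, On removable edges in
3-connected cubic graphs, Discrete Math. 312 (2012), 2652--2659.

\bibitem{GW} B.~Gr\"unbaum, H.~Walther, Shortness exponents of families
of graphs, J. Combin. Theory Ser. A 14 (1973), 364--385.

\bibitem{HNW} F.~Harary, C.~St.~J.~A.~Nash-Williams, On Eulerian and
Hamiltonian graphs and line graphs, Canad. Math. Bull. 8 (1965),
701--709.

\bibitem{J} B.~Jackson, Longest cycles in 3-connected cubic graphs,
J. Combin. Theory Ser. B 41 (1986), 17--26.

\bibitem{LYZ} Q.~Liu, X.~Yu, Z.~Zhang, Circumference of 3-connected cubic
graphs, J. Combin. Theory Ser. B 128 (2018), 134--159.

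\bibitem{R} Z.~Ryj\'a\v cek, On a closure concept in claw-free graphs,
J. Combin. Theory Ser. B 70 (1997), 217--224.

\bibitem{T} W.~T.~Tutte, On Hamiltonian circuits, J. London Math. Soc. 21
(1946), 98--101.

\end{thebibliography}
\end{document}
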